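# A short proof that weakly woven frames are woven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bemrose, Casazza, Gröchenig, Lammers and Lynch proved that if every weaving of two frames is a frame, then all the weavings have common frame bounds. We give a half-page proof, valid for any finite number of frames. It uses no auxiliary lemma and quotes only the fact that a bounded sequence in a Hilbert space has a weakly convergent subsequence. We then give short proofs of the same authors' theorems on woven Riesz bases.

## 1. Introduction

Let $H\neq\{0\}$ be a real or complex Hilbert space. For a sequence $w=(w_i)_{i\ge1}$ in $H$, put
$$q_w(x)=\sum_{i\ge 1}|\langle x,w_i\rangle|^2 .$$
The sequence $w$ is a *frame* with bounds $0<A\le B<\infty$ if $A\|x\|^2\le q_w(x)\le B\|x\|^2$ for all $x\in H$. Finite families are included by padding with zeros.

A *weaving* of frames $\Phi_j=(\varphi_{ij})_{i\ge1}$, $j=1,\dots,M$, is a sequence $w$ with $w_i\in\{\varphi_{i1},\dots,\varphi_{iM}\}$ for every $i$. The frames are *weakly woven* if every weaving is a frame. They are *woven* if the weavings are frames with common bounds. Woven frames are trivially weakly woven. The converse is the main theorem of [1].

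**Theorem 1.** *Let $\Phi_1,\dots,\Phi_M$ be frames for $H$ with upper bounds $B_1,\dots,B_M$, and put $B=B_1+\dots+B_M$. If every weaving is a frame, then there is $A>0$ such that every weaving is a frame with bounds $A$ and $B$.*

### Previous proofs

The original proof [1, Lemma 4.3, Corollary 4.4, Theorem 4.5] treats $M=2$. An inductive construction first gives a common lower bound for the weavings that make prescribed choices on a certain finite set. Four further steps remove this restriction. They include a diagonal extraction of a limit weaving and two chains of estimates for a weak limit of vectors. Deepshikha and Vashisht [3, Theorem 2.8] use the same scheme for $K$-frames.

Casazza, Freeman and Lynch [2, Theorem 2.4] state a Banach space generalization. Their argument, the shortest I have found in the literature, uses three lemmas and two applications of the uniform boundedness principle. In the arXiv version its last step has a gap, explained in Section 3.

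### What is new

The contribution is the proof in Section 2. It rests on one observation: *for a fixed vector, the worst weaving can be chosen one index at a time.* The best common lower bound is therefore
$$A=\inf_{\|x\|=1}\ \sum_{i\ge1}\ \min_{1\le j\le M}|\langle x,\varphi_{ij}\rangle|^2 .$$
No weaving appears in this formula, so we never have to follow a sequence of weavings or take its limit. The two tools that remain, a weak limit and the classical gliding hump, both occur in [1]. Here each takes a few lines.

Section 4 treats the Riesz basis theorems of [1]. Neither Section 3 nor Section 4 is needed for Theorem 1.

## 2. Proof of Theorem 1

Put
$$a_i(x)=\min_j|\langle x,\varphi_{ij}\rangle|^2,\qquad b_i(x)=\max_j|\langle x,\varphi_{ij}\rangle|^2,\qquad m(x)=\sum_i a_i(x).$$
Every weaving $w$ satisfies
$$m(x)\le q_w(x)\le\sum_i b_i(x)\le B\|x\|^2 .$$
So it suffices to show that $A=\inf_{\|x\|=1}m(x)$ is positive. Suppose instead that there are unit vectors $x_n$ with $m(x_n)\to0$. Passing to a subsequence, we may assume that $x_n$ converges weakly to some $x$.

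**The weak limit is zero.** For each $i$ we have $a_i(x)=\lim_n a_i(x_n)\le\lim_n m(x_n)=0$, so $x$ is orthogonal to one of $\varphi_{i1},\dots,\varphi_{iM}$. Thus $x$ is orthogonal to a whole weaving. That weaving is a frame, so $x=0$. Consequently $b_i(x_n)\to0$ for each $i$.

**Some weaving is not a frame.** Let $N_0=0$. Given $N_{k-1}$, choose first a term $y_k$ of the sequence $(x_n)$, and then an integer $N_k>N_{k-1}$, such that
$$\sum_{i\le N_{k-1}}b_i(y_k)+m(y_k)<\frac1k
\qquad\text{and}\qquad
\sum_{i>N_k}b_i(y_k)<\frac1k .$$
For $N_{k-1}<i\le N_k$, choose $w_i\in\{\varphi_{i1},\dots,\varphi_{iM}\}$ with $|\langle y_k,w_i\rangle|^2=a_i(y_k)$. This defines a weaving $w$, and for every $k$,
$$q_w(y_k)\le\sum_{i\le N_{k-1}}b_i(y_k)+m(y_k)+\sum_{i>N_k}b_i(y_k)<\frac2k .$$
Since $\|y_k\|=1$, the weaving $w$ is not a frame. This contradicts the hypothesis. ∎

## 3. Comparison with earlier arguments

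### The original proof

The table shows what becomes of each part of the proof in [1].

| Part of the proof in [1] | In Section 2 |
|---|---|
| Lemma 4.3 and Corollary 4.4: nested partial weavings give a bound for weavings prescribed on a finite set | One gliding hump, with no intermediate statement |
| Step 1: reduction to one partition of that finite set | Not needed |
| Step 2: diagonal extraction of a limit weaving | Not needed |
| Step 3: estimates showing that the weak limit is nonzero | Not needed |
| Step 4: estimates showing that it is orthogonal to the limit weaving | The line $a_i(x)=\lim_n a_i(x_n)=0$ |

### The uniform boundedness argument

Let $S_w$ be the frame operator of the weaving $w$. In the arXiv version of [2], which is the one I examined, Lemmas 2.1–2.3 establish three facts:

- For each $x$, the series defining $S_wx$ converges uniformly in $w$.
- The partial sums of these series are uniformly bounded operators.
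- For each $x$ there is $\delta(x)>0$ with $\|S_wx\|\ge\delta(x)\|x\|$ for all $w$.

The proof of Theorem 2.4 there applies the third fact, with a single $\delta$, to $x=S_w^{-1}y$. But this vector depends on $w$.

In fact, these three properties and the invertibility of each $S_w$ do not imply a common bound for the inverses. Let $P_i$ be the orthogonal projection of $\ell^2$ onto the span of the standard basis vector $e_i$. For $\sigma\subset\mathbb N$, put
$$S_\sigma=\sum_{i\notin\sigma}P_i+\sum_{i\in\sigma}2^{-i}\,\mathrm{Id}.$$
Applied to a fixed vector, the series converges uniformly in $\sigma$. Its partial sums have norm at most $2$. Also $\|S_\sigma x\|\ge 2^{-i}|\langle x,e_i\rangle|$ for all $i$ and $\sigma$, which gives the third property. Each $S_\sigma$ is invertible, since $S_\emptyset=\mathrm{Id}$ and otherwise $S_\sigma\ge2^{-\min\sigma}\,\mathrm{Id}$. Nevertheless,
$$S_{\{n\}}e_n=2^{-n}e_n .$$

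This example concerns the argument of [2] and not its statement, because the summands $2^{-i}\,\mathrm{Id}$ have infinite rank. It shows that a proof of Theorem 1 has to use something about the individual summands. Ours uses the weak continuity of $x\mapsto|\langle x,\varphi_{ij}\rangle|^2$.

## 4. Woven Riesz bases

We recall some standard facts [4]. A sequence $w$ with an upper frame bound has a bounded synthesis operator $T_w:\ell^2\to H$, given by $T_wc=\sum_i c_iw_i$, and $q_w(x)=\|T_w^*x\|^2$. It is a frame exactly when $T_w$ is onto. It has *lower Riesz bound* $A>0$ if $\|T_wc\|^2\ge A\|c\|^2$ for all $c$. It is a *Riesz basis* if $T_w$ is invertible. In that case its best lower frame bound and its best lower Riesz bound both equal $\|T_w^{-1}\|^{-2}$.

The next proposition contains Theorems 5.2, 5.3 and 5.4 of [1]. As in [1], we approximate a weaving by finite modifications of a basis.

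**Proposition 2.** *Let $\Phi=(\varphi_i)$ be a Riesz basis, let $\Psi=(\psi_i)$ be a frame, and let $A>0$. All weavings have lower frame bound $A$ if and only if all weavings have lower Riesz bound $A$. In that case every weaving, including $\Psi$, is a Riesz basis.*

*Proof.* Assume either condition, and fix a weaving $w$. Consider the weavings
$$w^n=(w_1,\dots,w_n,\varphi_{n+1},\varphi_{n+2},\dots).$$
The operator $T_{w^n}$ is a finite-rank perturbation of the invertible operator $T_\Phi$, and by assumption it is onto or one-to-one. By the Fredholm alternative it is invertible. Hence $A$ is both a lower frame bound and a lower Riesz bound for $w^n$.

As $n\to\infty$, we have $q_{w^n}(x)\to q_w(x)$ and $T_{w^n}c\to T_wc$ for all $x$ and $c$. So $w$ also has both lower bounds, and $T_w$ is invertible. ∎

The geometric characterization [1, Theorem 5.7] is proved there by a second diagonal and gliding hump argument. It can instead be obtained by applying Theorem 1 to the dual bases.

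Let $\Phi$ and $\Psi$ be Riesz bases. For $\sigma\subset\mathbb N$, put
$$U_\sigma=\overline{\operatorname{span}}\{\varphi_i:i\in\sigma\},\qquad V_\sigma=\overline{\operatorname{span}}\{\psi_i:i\notin\sigma\}.$$
The distance $D_\sigma$ between these subspaces, in the sense of [1], is the largest constant such that
$$\|u-v\|\ge D_\sigma\max(\|u\|,\|v\|)\qquad(u\in U_\sigma,\ v\in V_\sigma).$$

**Corollary 3.** *The following are equivalent:*

1. *$\Phi$ and $\Psi$ are woven.*
2. *$D_\sigma>0$ for every $\sigma$.*
3. *$\inf_\sigma D_\sigma>0$.*

*Proof.* Write $\asymp$ for two-sided estimates with positive constants depending only on $\Phi$ and $\Psi$. For $u=\sum_{i\in\sigma}c_i\varphi_i$ and $v=-\sum_{i\notin\sigma}c_i\psi_i$, we have $\max(\|u\|,\|v\|)\asymp\|c\|$. So (3) says exactly that the weavings have a common lower Riesz bound. By Proposition 2, this is equivalent to (1). Clearly (3) implies (2).

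Assume (2), and let $(\tilde\varphi_i)$ and $(\tilde\psi_i)$ be the dual Riesz bases. The isomorphism $x\mapsto(\langle x,\tilde\varphi_i\rangle)_i$ from $H$ to $\ell^2$ maps $U_\sigma$ onto the sequences supported on $\sigma$. The analogous statement holds for $\Psi$, $V_\sigma$ and the complement of $\sigma$. Therefore
$$r_\sigma(x):=\operatorname{dist}(x,U_\sigma)+\operatorname{dist}(x,V_\sigma)\asymp\Big(\sum_{i\notin\sigma}|\langle x,\tilde\varphi_i\rangle|^2+\sum_{i\in\sigma}|\langle x,\tilde\psi_i\rangle|^2\Big)^{1/2}.$$
If $u$ and $v$ are the orthogonal projections of $x$ onto $U_\sigma$ and $V_\sigma$, then
$$\|x\|\le\|x-u\|+D_\sigma^{-1}\|u-v\|\le(1+D_\sigma^{-1})\,r_\sigma(x).$$
So every weaving of the dual bases is a frame. By Theorem 1 there is $\gamma>0$ with $r_\sigma(x)\ge\gamma\|x\|$ for all $\sigma$ and $x$. Taking $x$ in $U_\sigma$, and then in $V_\sigma$, gives $D_\sigma\ge\gamma$. This proves (3). ∎

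## References

[1] T. Bemrose, P. G. Casazza, K. Gröchenig, M. C. Lammers and R. G. Lynch, *Weaving frames*, Oper. Matrices 10 (2016), 1093–1116. arXiv:1503.03947.

[2] P. G. Casazza, D. Freeman and R. G. Lynch, *Weaving Schauder frames*, J. Approx. Theory 211 (2016), 42–60. arXiv:1511.06093.

[3] Deepshikha and L. K. Vashisht, *Weaving K-frames in Hilbert spaces*, arXiv:1710.09562.

[4] O. Christensen, *An Introduction to Frames and Riesz Bases*, 2nd ed., Birkhäuser, 2016.

Statement numbers for [1]–[3] refer to the arXiv versions.
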